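\documentclass[10pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,geometry}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tg}{\tilde g}
\newcommand{\tb}{\tilde b}
\newcommand{\tq}{\tilde q}
\newcommand{\tP}{\tilde P}

\newtheorem{teor}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the stable determination of a simple metric, a covector field and a potential from the hyperbolic Dirichlet-to-Neumann map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montalto proved that, near a generic simple metric, the hyperbolic Dirichlet-to-Neumann map determines a metric $g$, a covector field $b$ and a potential $q$ with H\"older stability, up to gauge. We give a short proof based on Green's formula and a wave packet with a one-term amplitude. It uses no recovery of boundary jets, no modification of the coefficients near the boundary and no reflected waves. It also gives a Lipschitz estimate for the boundary distance function, and it removes the assumption that the two covector fields are close.
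\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary. Write $M=\bar\Omega$, $Q=(0,T)\times M$ and $\Sigma=(0,T)\times\partial M$. A Riemannian metric $g$, a complex covector field $b$ and a complex function $q$ on $M$ define the operator
\[
P=P_{g,b,q}=-\frac1{\sqrt{\det g}}(\partial_j-\ii b_j)\,g^{jl}\sqrt{\det g}\,(\partial_l-\ii b_l)+q .
\]
Given Dirichlet data $f$, let $u$ solve
\begin{equation}\label{ibvp}
(\partial_t^2+P)u=0\ \text{ in }Q,\qquad u|_{t=0}=u_t|_{t=0}=0,\qquad u|_\Sigma=f .
\end{equation}
The Dirichlet-to-Neumann (DN) map is $\Lambda_Pf=(\partial_\nu u-\ii b(\nu)u)|_\Sigma$, where $\nu$ is the outer $g$-unit normal. It does not distinguish $(g,b,q)$ from
\begin{equation}\label{gauge}
(g_*,b_*,q_*)=(\varphi^*g,\ \varphi^*b-\dd\theta,\ \varphi^*q),\qquad \varphi|_{\partial M}=\mathrm{Id},\quad\theta|_{\partial M}=0,
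\end{equation}
where $\varphi$ is a diffeomorphism of $M$ and $\theta$ is a function. The inverse problem is to recover the coefficients from $\Lambda_P$, modulo \eqref{gauge}, in a stable way.

Uniqueness goes back to Rakesh and Symes \cite{RS} for the potential and to Belishev and Kurylev \cite{BK} for the metric; see \cite{KKL} for the general theory.

H\"older stability for the metric was proved by Stefanov and Uhlmann, first near the Euclidean metric \cite{SU98} and then near generic simple metrics \cite{SUdn}. Bellassoued and Dos Santos Ferreira \cite{BD} treated the potential and the conformal factor on a simple manifold. Montalto \cite{M} obtained stability for $g$, $b$ and $q$ together. Following the scheme of \cite{SUdn}, he recovers the boundary jets of the coefficients by induction. He then alters the coefficients so that they agree in a thin boundary layer, and expands an incident and a reflected wave to two terms. Boundary jets and reflected waves also appear in the Lorentzian version \cite{SY}. For a fixed metric, $b$ and $q$ are recovered in \cite{LQSY} from an integral identity, assuming that their boundary values are known.

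In this paper we prove Montalto's theorem without any of those three steps. Besides the basic theory of the wave equation, we quote the same two geometric results as \cite{M}. They are stated as Theorems \ref{A} and \ref{B} below, and neither involves the wave equation.

\subsection*{Main result}
\addcontentsline{toc}{subsection}{Main result}

Let $\mathcal G^k$ be the set of simple $C^k$ metrics on $M$ whose X-ray transform is s-injective (Section \ref{sec:simple}). Let $P=P_{g,b,q}$ and $\tP=P_{\tg,\tb,\tq}$. For $0<\epsilon\le T$ put
\[
\delta=\|\Lambda_P-\Lambda_{\tP}\|_{H^1_0([0,\epsilon]\times\partial M)\to L^2(\Sigma)} .
\]

\begin{teor}\label{main}
There are $k\in\mathbb N$ and $\mu\in(0,1)$ with the following property. For $g_0\in\mathcal G^k$, $A>0$ and $T>\diam_{g_0}M$ there is $\epsilon_0>0$ such that, whenever
\begin{equation}\label{apriori}
\|g-g_0\|_{C(M)}+\|\tg-g_0\|_{C(M)}<\epsilon_0,\qquad g,\tg,b,\tb,q,\tq\ \text{ have $C^k(M)$ norms at most }A,
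\end{equation}
and $0<\epsilon\le T$, there are a $C^3$ diffeomorphism $\varphi$ and a $C^2$ function $\theta$ as in \eqref{gauge} with
\[
\|g-\tg_*\|_{C^2(M)}+\|b-\tb_*\|_{C^1(M)}+\|q-\tq_*\|_{C(M)}\le C\delta^\mu .
\]
The constant $C$ depends only on $\Omega,g_0,A,T,\epsilon$. The function $\theta$ is real if $b$ and $\tb$ are, and it can be taken $C^\infty$ if $\delta>0$.
\end{teor}

\begin{remark}
In \cite{M} it is also assumed that $\|b-\tb\|_{C(M)}<\epsilon_0$. We do not need this. If $\delta=0$, then $\dd\theta=\varphi^*\tb-b$, so the smoothness of $\theta$ is dictated by that of the coefficients.
\end{remark}

\begin{remark}
In \cite{M}, $\epsilon_0$ is introduced before $T$. We use the dependence of $\epsilon_0$ on $T$ only to make the diameters of $g$ and $\tg$ smaller than $T$, see \eqref{t0}. So one may also fix $\epsilon_0$ first and take any $T$ exceeding those two diameters, with $C$ depending on the gap. Some such condition is necessary. On the unit ball, let $g_0$ be Euclidean, $g=\tg=c^2g_0$ and $2<T<2c$. By finite speed of propagation, changing $q$ near the center does not change the DN map.
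\end{remark}

The proof has two ideas. First, to compare travel times, we send a packet for $P$ along a geodesic. Green's formula shows that it produces a large signal at the exit point. If $\tg$ were slower, finite speed of propagation would allow no signal there for $\tP$. No wave for $\tP$ is constructed in this step, so the two operators need not match at the boundary. Second, once the metrics are close, we use packets built from $g$ for both operators. At a frequency which is a small negative power of $\delta$, the difference of the metrics is just an error term, and one integral inequality gives the X-ray transforms of $b-\tb$ and $q-\tq$.

Several ingredients are borrowed. The reduction to boundary rigidity is that of \cite{SUdn}, and reading distances from first arrivals is classical. Bao and Zhang \cite{BZ} and Stefanov, Uhlmann and Vasy \cite{SUV} observed that concentrated waves make the DN map very sensitive to travel times; they assume that the metrics agree near the boundary. The spherical waves, the remainder estimate in Lemma \ref{remainder}, the use of an integral identity and the interpolation of the normal operator follow \cite{BD}; see also \cite{LQSY}. The continuity argument that removes multiples of $2\pi$ is standard.

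\section{Preliminaries}

From now on \eqref{apriori} holds, with $k$ large and $\epsilon_0$ small. Constants $C$, and those implicit in $O(\cdot)$ and in the word ``bounded'', depend only on $\Omega,g_0,A,T,\epsilon$. The exponent $\mu\in(0,1)$ depends only on $n$ and may decrease from line to line. We write $\rho_g$ for the distance in $(M,g)$ and $\langle\cdot,\cdot\rangle$ for the complex \emph{bilinear} product given by $g$. Thus
\[
P=-\Delta_g+2\ii\langle b,\dd\,\cdot\rangle+\ii\Div b+\langle b,b\rangle+q,
\]
and the transpose of $P$ with respect to $\dd V_g$ is $P^t=P_{g,-b,q}$.

We use three standard facts about the direct problem \cite{LLT,KKL}.
\begin{itemize}
\item[(W1)] Let $g$ be uniformly positive and $(g,b,q)$ bounded in $C^2\times C^1\times C^0$. For $F\in L^2(Q)$, the equation $(\partial_t^2+P)w=F$ with zero initial and Dirichlet data has a unique solution, and $\sup_t(\|w\|_{H^1(M)}+\|w_t\|_{L^2(M)})\le C\|F\|_{L^2(Q)}$.
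\item[(W2)] Under \eqref{apriori}, $\|\Lambda_Pf\|_{L^2(\Sigma)}\le C\|f\|_{H^1(\Sigma)}$ for $f\in H^1_0(\Sigma)$.
\item[(W3)] The solution of \eqref{ibvp} is supported in the set of $(t,x)$ such that $t\ge t'+\rho_g(x,x')$ for some $(t',x')\in\operatorname{supp}f$.
\end{itemize}

All our Dirichlet data will be traces of functions $U\in C_0^\infty((0,T);C^2(M))$. Applying (W1) to the time derivatives of $u-U$, and then elliptic regularity, gives $u\in C^\infty([0,T];H^2(M))$. For $u,v$ in this class, Green's formula on $(t_1,T)\times M$ reads
\begin{equation}\label{green}
\int_{t_1}^T\!\!\int_M v\,(\partial_t^2+P)u=B_P(u,v)+\Big[\int_Mu_tv\Big]_{t_1}^T-\int_{t_1}^T\!\!\int_{\partial M}v\,(\partial_\nu u-\ii b(\nu)u),
\end{equation}
where the measures are those of $g$ and
\[
B_P(u,v)=\int_{t_1}^T\!\!\int_M\Big(-u_tv_t+\langle\dd u,\dd v\rangle+\ii\langle b,v\,\dd u-u\,\dd v\rangle+(\langle b,b\rangle+q)uv\Big)=B_{P^t}(v,u).
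\]

The restriction of the data to $t<\epsilon$ costs nothing. A fixed partition of unity in $t$ splits $f$ into finitely many pieces, each supported in a time interval of length less than $\epsilon$. The coefficients do not depend on $t$, so each piece can be translated back into $(0,\epsilon)$. Hence
\begin{equation}\label{window}
\|(\Lambda_P-\Lambda_{\tP})f\|_{L^2(\Sigma)}\le C\delta\|f\|_{H^1(\Sigma)},\qquad f\in H^1_0(\Sigma).
\end{equation}

\subsection{Simple metrics and the geodesic X-ray transform}\label{sec:simple}

A metric is \emph{simple} if $\partial M$ is strictly convex and every $\exp_x:\exp_x^{-1}(M)\to M$ is a diffeomorphism. Then $M$ is diffeomorphic to a ball. A \emph{chord} is a unit speed geodesic $\gamma$ joining two distinct boundary points. The X-ray transform $I_gf(\gamma)$ is the integral over $\gamma$ of $f$, $f(\dot\gamma)$ or $f(\dot\gamma,\dot\gamma)$, for a function, a covector field or a symmetric 2-tensor respectively. It is \emph{s-injective} if the only $L^2$ symmetric 2-tensors in its kernel are the symmetric differentials of covector fields in $H^1_0$. For large $k$, the set $\mathcal G^k$ is open and dense among simple metrics \cite{SUrig}. We use s-injectivity only through the following result.

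\begin{known}[{\cite[Theorem 1.8]{SUrig}}]\label{A}
For $k$ large, $g_0\in\mathcal G^k$ and $A>0$, there are $\epsilon_0,C>0$ such that any metrics $g,\tg$ as in \eqref{apriori} satisfy
\[
\|g-\varphi^*\tg\|_{C^2(M)}\le C\|\rho_g-\rho_{\tg}\|^{1/2}_{C(\partial M\times\partial M)}
\]
for some $C^3$ diffeomorphism $\varphi$ of $M$ fixing $\partial M$ pointwise.
\end{known}

Extend $g_0$ to a neighborhood of $M$. By strict convexity, there is a smooth defining function $\sigma$, with $\Omega=\{\sigma<0\}$, whose $g_0$-Hessian is positive definite on a collar $\{|\sigma|\le c_0\}$. For small $c_0$, the metric $g_0$ is simple on $M_1=\{\sigma\le c_0\}$. Fix a linear extension operator $E$ from $M$ to $M_1$, bounded on $C^j$ for $j\le k$, and extend $g$ as $g_0+E(g-g_0)$. By interpolation, $g$ is as close to $g_0$ in $C^{k-1}(M_1)$ as we wish when $\epsilon_0$ is small. So $g$ is simple on $M$ and on $M_1$, and its Hessian of $\sigma$ is at least $g/C$ on the collar. The same applies to $\tg$. We also arrange that
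\begin{equation}\label{t0}
\tfrac12\rho_g\le\rho_{\tg}\le2\rho_g,\qquad \diam_gM,\ \diam_{\tg}M\le T-2t_0,\qquad\text{where }t_0=\tfrac13(T-\diam_{g_0}M).
\end{equation}

Let $f$ be a function or a covector field on $M$, extended by zero. The normal operator is
\[
N_gf(x)=\int_{S_xM_1}I_gf(\gamma_{x,\xi})\,\dd\xi,\qquad x\in M_1,
\]
with an extra factor $\xi$ in the integrand for covector fields. For a function put $f^s=f$. For a covector field put $f^s=f+\dd\theta$, where $\Delta_{g_0}\theta=-\Div_{g_0}f$ and $\theta|_{\partial M}=0$. The next result is from \cite[Section 5, Theorems 3 and 4]{SUxray}. For finite smoothness and the dependence on $g$, see \cite[Sections 3 and 6]{SUns} and also \cite{FSU}.

\begin{known}\label{B}
For $k$ large and $g_0$ simple, $\|f^s\|_{L^2(M)}\le C\|N_{g_0}f\|_{H^1(M_1)}$. For $g$ near $g_0$ in $C^{k-1}(M_1)$, $N_g$ is a pseudodifferential operator of order $-1$ depending continuously on $g$. In particular, for $0\le j\le1$ it maps fields in $H^j$ supported in $M$ to $H^{j+1}(M_1)$, and it is continuous in $g$ in that operator norm.
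\end{known}

\begin{lemma}\label{xray}
Let $f$ be a function or a covector field bounded in $C^2(M)$, with $|I_gf|\le\tau$ on all chords. Then $\|f^s\|_{C^1(M)}\le C\tau^\mu$. For a covector field, $\theta$ is bounded in $C^{2,1/2}(M)$.
\end{lemma}

\begin{proof}
Schauder estimates bound $\theta$ in $C^{2,1/2}$, and hence $f^s$ in $C^{1,1/2}$. Since $N_gf^s=N_gf$, Theorem \ref{B} gives, for small $\epsilon_0$,
\[
\|f^s\|_{L^2}\le C\|N_{g_0}f^s\|_{H^1}\le C\|N_gf\|_{H^1}+\tfrac12\|f^s\|_{L^2}.
\]
Clearly $\|N_gf\|_{L^2}\le C\tau$. The extension of $f$ by zero is bounded in $H^{1/4}$, even if it jumps at $\partial M$, so $\|N_gf\|_{H^{5/4}}\le C$. Interpolation gives $\|f^s\|_{L^2}\le C\|N_gf\|_{H^1}\le C\tau^{1/5}$. Interpolating between $L^2$ and $C^{1,1/2}$ completes the proof.
\end{proof}

\subsection{Invariance of the DN map}

If $u$ solves \eqref{ibvp}, then $e^{-\ii\theta}\varphi^*u$ solves it for the coefficients \eqref{gauge}, with the same Dirichlet and Neumann data. This follows from the coordinate invariance of $P$ and the identity
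\[
(\dd-\ii(b-\dd\theta))\,e^{-\ii\theta}=e^{-\ii\theta}(\dd-\ii b).
\]
It holds for $\varphi\in C^3$ and complex $\theta\in C^2$. So \eqref{window} is preserved when such a transformation is applied to $\tP$.

\subsection{Polar coordinates along a chord}

Let $\gamma:[0,\ell]\to M$ be the chord of $g$ from $x$ to $y$, so $\ell=\rho_g(x,y)$. Prolong it backwards to a point $z\in\partial M_1$. We use geodesic polar coordinates $(s,\omega)$ centered at $z$, with $\omega\in S_zM_1$ and with the radial variable shifted so that $\gamma(s)=(s,\omega_0)$. Then
\[
|\dd s|_g=1,\qquad \dd V_g=J\,\dd s\,\dd\omega,\qquad \Delta_gs=\partial_s\log J .
\]
Since $z$ stays away from $M$, the coordinate change, its inverse and $J^{\pm1}$ are bounded in $C^3$ near $M$, uniformly in $\gamma$.

The next lemma holds uniformly for all chords, however short. It is the only information on glancing rays that we need.

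\begin{lemma}\label{chord}
There are $r_0\le1\le C_0$ with the following property. Let $r\le r_0$, $|\omega-\omega_0|\le r$ and $\min(|s|,|s-\ell|)>C_0\sqrt r$. Then $(s,\omega)\in\Omega$ if $0<s<\ell$, and $(s,\omega)\notin M$ otherwise.
\end{lemma}

\begin{proof}
Let $h(s)=\sigma(s,\omega_0)$. Then $h\le0$ on $[0,\ell]$, $h(0)=h(\ell)=0$, and $h''\ge1/C$ wherever $|h|\le c_0$. We claim that $h>0$ outside $[0,\ell]$ and
\[
|h(s)|\ge C^{-1}\min(|s|,|s-\ell|)^2 .
\]
For $s>\ell$ this follows from $h'(\ell)\ge0$, and the case $s<0$ is symmetric. Let $0<s<\ell$. The bound is trivial if $h(s)<-c_0$. Otherwise we may assume by symmetry that $h'(s)\ge0$. Then $h$ is increasing and convex on $[s,\ell]$, and $0=h(\ell)\ge h(s)+(\ell-s)^2/C$. This proves the claim.

If neither $(s,\omega)$ nor $(s,\omega_0)$ lies in $M$, there is nothing to prove. If one of them does and $r_0$ is small, both lie in $M_1$ and $|\sigma(s,\omega)-h(s)|\le Cr$. For large $C_0$ this is less than $|h(s)|$, so $\sigma(s,\omega)$ has the sign of $h(s)$.
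\end{proof}

\section{Boundary distance stability}

\subsection*{Geometrical optics solutions}
\addcontentsline{toc}{subsection}{Geometrical optics solutions}

Fix a chord as above, a width $0<r\le r_0$ and a frequency $\lambda\ge1$. Choose a real smooth function $\chi(\tau,\omega)$, supported in $|\tau|+|\omega-\omega_0|\le r$, with
\[
\int\chi^2\,\dd\tau\,\dd\omega=1,\qquad|\chi|\le Cr^{-n/2},\qquad\|\chi\|_{C^3}\le CK,\qquad K:=r^{-n/2-3}.
\]
Let $a$ be a covector field bounded in $C^2(M)$. For a point of $M$, let $\Phi_a$ be the integral of $Ea$ along the geodesic from $z$ to that point. Then $\Phi_a$ is bounded in $C^2(M)$ and $\partial_s\Phi_a=a(\partial_s)$. Define
\[
U_a=e^{\ii\lambda(t-s)+\ii\Phi_a}J^{-1/2}\chi(t-t_0-s,\omega),\qquad
V_a=e^{-\ii\lambda(t-s)-\ii\Phi_a}J^{-1/2}\chi(t-t_0-s,\omega).
\]
Lemma \ref{chord} has three consequences.

First, by \eqref{t0} and after decreasing $r_0$, both packets vanish on $M$ for $t$ near $0$ and near $T$.

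Second, for some $C_1\ge C_0$ their traces on $\Sigma$ are supported in $\Sigma_x\cup\Sigma_y$, where
\begin{align*}
\Sigma_x&=\{(t,x')\in\Sigma:\ |t-t_0|+\rho_g(x',x)\le C_1\sqrt r\},\\
\Sigma_y&=\{(t,y')\in\Sigma:\ |t-t_0-\ell|+\rho_g(y',y)\le C_1\sqrt r\}.
\end{align*}
At each fixed time the support has diameter $O(r)$, so it meets $\partial M$ in a set of area $O(r^{n-1})$. Therefore
\begin{equation}\label{trace}
\|U_a\|^2_{L^2(\Sigma)}+\|V_a\|^2_{L^2(\Sigma)}\le Cr^{-n}\cdot r^{n-1}\cdot\sqrt r=Cr^{-1/2}.
\end{equation}

Third, $U_aV_a\,\dd V_g=\chi^2\,\dd s\,\dd\omega$. For $|\omega-\omega_0|\le r$, the set $\{s:(s,\omega)\in M\}$ differs from $[0,\ell]$ by a set of measure $O(\sqrt r)$. Integrating first in $t$, we find for $F$ bounded in $C^1(M)$ that
\begin{equation}\label{average}
\int_QF\,U_aV_a\,\dd V_g\,\dd t=\int_0^\ell F(\gamma(s))\,\dd s+O(\sqrt r).
\end{equation}

The packets approximate true solutions for $P$, and also for nearby operators.

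\begin{lemma}\label{remainder}
Let $P'=P_{g',b',q'}$ be as in (W1), with $\|g'-g\|_{C^1}+\|b'-a\|_{C}\le\lambda^{-2}$. Then the solution of \eqref{ibvp} for $P'$ with $f=U_a|_\Sigma$ is $U_a+w$, where
\[
\sup_t\big(\lambda\|w\|_{L^2(M)}+\|w\|_{H^1(M)}+\|w_t\|_{L^2(M)}\big)\le CK .
\]
The same holds for $V_a$ and the solution of $(\partial_t^2+P'^{\,t})v=0$ with $v|_\Sigma=V_a|_\Sigma$ and zero Cauchy data at $t=T$.
\end{lemma}

\begin{proof}
Write $U_a=e^{\ii\lambda(t-s)}\alpha$. We have $|\dd s|_g=1$, and $\alpha$ solves the transport equation
\[
2\partial_t\alpha+2\partial_s\alpha+(\Delta_gs)\alpha-2\ii a(\partial_s)\alpha=0 .
\]
Hence $(\partial_t^2+P_{g,a,0})U_a=e^{\ii\lambda(t-s)}(\partial_t^2+P_{g,a,0})\alpha$. In $P'-P_{g,a,0}$, the coefficients of order one and two are $O(\lambda^{-2})$ and that of order zero is bounded. It follows that
\[
(\partial_t^2+P')w=e^{\ii\lambda t}G,\qquad|G|+|\partial_tG|\le CK,
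\]
with $G=0$ near $t=0$. Now (W1) bounds $\|w\|_{H^1}$ and $\|w_t\|_{L^2}$. The function $\int_0^tw\,\dd t'$ solves the same problem with source $\int_0^te^{\ii\lambda t'}G\,\dd t'$, which is $O(K/\lambda)$ by integration by parts. Applying (W1) to it bounds $\lambda\|w\|_{L^2}$. For $V_a$, replace $(\lambda,a,b')$ by $(-\lambda,-a,-b')$ and solve backwards in time.
\end{proof}

\subsection*{Stability of the boundary distance function}
\addcontentsline{toc}{subsection}{Stability of the boundary distance function}

\begin{teor}\label{distance}
Under \eqref{apriori}, $\ \|\rho_g-\rho_{\tg}\|_{C(\partial M\times\partial M)}\le C\delta$.
\end{teor}

\begin{proof}
Let $x,y\in\partial M$ and $\ell=\rho_g(x,y)$. By symmetry we may assume that $m=\rho_{\tg}(x,y)-\ell>0$. By \eqref{t0}, $m\le\ell$. Take $U=U_b$ and $V=V_b$ along the $g$-chord from $x$ to $y$, with $\sqrt r=m/C_2$. Here $C_2$ is a constant so large that $r\le r_0$ and $10C_1\sqrt r\le m$. We keep $r$ fixed and let $\lambda\to\infty$; the notation $O_r(1)$ means bounded independently of $\lambda$.

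The time $t_1=t_0+\ell/2$ separates $\Sigma_x$ from $\Sigma_y$. Let $f=U$ on $\Sigma_x$ and $f=0$ on the rest of $\Sigma$. For $(t',x')\in\Sigma_x$ and $(t'',y')\in\Sigma_y$ we have
\[
\rho_{\tg}(x',y')-(t''-t')\ge m-4C_1\sqrt r>0 .
\]
By (W3), therefore,
\begin{equation}\label{silent}
\Lambda_{\tP}f=0\quad\text{on }\Sigma_y .
\end{equation}

Let $u$ solve \eqref{ibvp} for $P$ with data $f$. Let $v$ be the backward solution for $P^t$ with data $V|_\Sigma$. Since $f=U|_\Sigma$ for $t\le t_1$, Lemma \ref{remainder} describes $u$ up to time $t_1$, and it describes $v$ at all times. For $t>t_1$, $u$ vanishes on $\Sigma$. So \eqref{green} for $P$ and for $P^t$ gives
\[
\int_{\Sigma_y}(\Lambda_Pf)\,V=\int_M(uv_t-u_tv)\big|_{t=t_1}=-2\ii\lambda\int_MUV\big|_{t=t_1}+O_r(1)=-2\ii\lambda+O_r(1).
\]
The last equality holds because, by Lemma \ref{chord}, the whole packet is inside $\Omega$ at time $t_1$.

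By \eqref{trace}, $\|f\|_{H^1(\Sigma)}\le C\lambda r^{-1/4}+O_r(1)$. Using \eqref{silent} and \eqref{window}, we get
\[
2\lambda\le C\delta\,\|f\|_{H^1(\Sigma)}\|V\|_{L^2(\Sigma)}+O_r(1)\le C\delta\lambda r^{-1/2}+O_r(1).
\]
Divide by $\lambda$ and let $\lambda\to\infty$. This gives $\sqrt r\le C\delta$, and so $m\le C\delta$.
\end{proof}

\section{Interior stability}

\subsection*{An integral inequality}
\addcontentsline{toc}{subsection}{An integral inequality}

The next lemma will be applied to gauge transforms of $\tP$. So in it we assume only that $\tP$ is as in (W1) and satisfies \eqref{window}.

\begin{lemma}\label{identity}
Let $a$ be bounded in $C^2$, and let $\lambda\ge1$ satisfy
\begin{equation}\label{lambda}
\delta+\|g-\tg\|_{C^1}+\|a-\tb\|_C\le\lambda^{-3}.
\end{equation}
Put $\beta=b-\tb$ and $p=q-\tq+\langle b,b\rangle-\langle\tb,\tb\rangle$. Then, along any chord of $g$ and for any $r\le r_0$,
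\[
\Big|\int_Q\big(2\lambda\beta(\partial_s)+p\big)\,U_bV_a\,\dd V_g\,\dd t\Big|\le CK^2\big(\lambda^{-1}+\|\beta\|_C\big).
\]
\end{lemma}

\begin{proof}
Let $u$ and $\tilde u$ solve \eqref{ibvp} for $P$ and $\tP$, both with $f=U_b|_\Sigma$. Let $v$ be the backward solution for $\tP^t$ with data $V_a|_\Sigma$. We use \eqref{green} with $t_1=0$. Since $u-\tilde u$ vanishes on $\Sigma$ and at $t=0$, we have $B_{\tP}(u-\tilde u,v)=0$. Hence
\[
B_P(u,v)-B_{\tP}(u,v)=\int_\Sigma V_a\,\big(\Lambda_Pf\,\dd S_g-\Lambda_{\tP}f\,\dd S_{\tg}\big)\,\dd t .
\]
By \eqref{window}, (W2) and \eqref{lambda}, the right side is $O(\lambda^{-3}\|f\|_{H^1}\|V_a\|_{L^2})=O(K^2\lambda^{-2})$.

Lemma \ref{remainder} applies to $u$ and to $v$. In particular, both are $O(K\lambda)$ in $H^1(Q)$. Replacing $\tg$ by $g$ in $B_{\tP}(u,v)$ therefore costs $O(\lambda^{-3}K^2\lambda^2)$, and we obtain
\[
\int_Q\big(\ii\langle\beta,v\,\dd u-u\,\dd v\rangle+p\,uv\big)\,\dd V_g\,\dd t=O(K^2/\lambda).
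\]
By Lemma \ref{remainder} again, with errors measured in $L^1(Q)$,
\[
uv=U_bV_a+O(K^2/\lambda),\qquad v\,\dd u-u\,\dd v=-2\ii\lambda\,U_bV_a\,\dd s+O(K^2).
\]
Substituting these proves the lemma.
\end{proof}

\subsection*{Recovery of the three coefficients}
\addcontentsline{toc}{subsection}{Recovery of the three coefficients}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\delta$ is small, since otherwise $\varphi=\mathrm{Id}$ and $\theta=0$ will do. If $\delta=0$, replace it below by an arbitrarily small positive number; the choice of $\varphi$ and $\theta$ does not depend on that number. Given a large $\lambda$, we always take
\[
r=\lambda^{-1/(n+7)},\qquad\text{so that}\qquad K^2/\lambda=r\le\sqrt r .
\]

\medskip\noindent\textit{(a) The metric.} Theorems \ref{distance} and \ref{A} give $\varphi$ with
\[
\|g-\varphi^*\tg\|_{C^2}\le C\delta^{1/2}.
\]
In particular, $\varphi^*\tg$ is uniformly positive and bounded in $C^2$, and so $\dd\varphi$ is bounded. The Christoffel symbols $\hat\Gamma$ of $\varphi^*\tg$ and $\tilde\Gamma$ of $\tg$ are related by
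\[
\partial_i\partial_j\varphi^l=\hat\Gamma_{ij}^{m}\,\partial_m\varphi^l-(\tilde\Gamma^l_{mm'}\circ\varphi)\,\partial_i\varphi^m\,\partial_j\varphi^{m'} .
\]
This bounds $\varphi$ first in $C^2$ and then in $C^3$. We replace $(\tg,\tb,\tq)$ by their pullbacks under $\varphi$, which are thus bounded in $C^2$.

\medskip\noindent\textit{(b) The covector field.} Apply Lemma \ref{identity} with $a=\tb$ and $\lambda=\delta^{-1/6}/C$, and divide by $2\lambda$. Since $U_bV_{\tb}=e^{\ii\Phi_\beta}U_bV_b$, we get
\[
\int_Q\beta(\partial_s)\,e^{\ii\Phi_\beta}\,U_bV_b\,\dd V_g\,\dd t=O(K^2/\lambda).
\]
Now use \eqref{average} with $F=\beta(\partial_s)e^{\ii\Phi_\beta}=-\ii\,\partial_se^{\ii\Phi_\beta}$. It shows that $|e^{\ii\Phi_\beta(y)}-e^{\ii\Phi_\beta(x)}|\le C\sqrt r$. As $\Phi_\beta$ is bounded and $\Phi_\beta(y)-\Phi_\beta(x)=I_g\beta(\gamma)$,
\[
\big|e^{\ii I_g\beta(\gamma)}-1\big|\le C\delta^\mu\qquad\text{for every chord }\gamma .
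\]
So $I_g\beta(\gamma)$ lies in one of the disjoint discs of radius $C\delta^\mu$ centered at the points of $2\pi\mathbb Z$. Fix $x$ and let $y$ range over the connected set $\partial M$. The integral of $\beta$ over the geodesic from $x$ to $y$ is continuous in $y$ and vanishes at $y=x$. It therefore stays in the disc centered at $0$, that is, $|I_g\beta|\le C\delta^\mu$.

Lemma \ref{xray} now gives $\theta$, vanishing on $\partial M$, bounded in $C^{2,1/2}$ and real if $\beta$ is, with
\[
\|b-(\tb-\dd\theta)\|_{C^1}\le C\delta^\mu .
\]
We replace $\tb$ by $\tb-\dd\theta$, which is bounded in $C^1$.

\medskip\noindent\textit{(c) The potential.} By (a) and (b), condition \eqref{lambda} now holds with $a=b$ and $\lambda=\delta^{-\mu/3}/C$. Then $\|\beta\|_C\le\lambda^{-3}$ and $p=q-\tq+O(\lambda^{-3})$, so Lemma \ref{identity} gives
\[
\int_Q(q-\tq)\,U_bV_b\,\dd V_g\,\dd t=O(K^2/\lambda).
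\]
By \eqref{average}, $|I_g(q-\tq)|\le C\sqrt r\le C\delta^\mu$ on every chord. Lemma \ref{xray} yields $\|q-\tq\|_C\le C\delta^\mu$.

Finally, if $\delta>0$, approximate $\theta$ within $\delta^\mu$ in $C^2(M)$ by a smooth function vanishing on $\partial M$, real if $\theta$ is. This changes only $\tb_*$, and by $O(\delta^\mu)$ in $C^1$.
\end{proof}

\end{document}
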